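\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\done}{\hfill\rule{2.1mm}{2.1mm}\medskip}
\begin{document}
\title{{\bf A short proof of Ruan's theorem on integral coisotropic submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give a short proof of Ruan's description of the local moduli space of integral coisotropic submanifolds modulo Hamiltonian isotopy, and of the symplectic orbit inside it. The existence and the uniqueness of deformations both come from one lemma, proved by Moser's argument.
\end{abstract}

A submanifold $Y$ of a symplectic manifold $(X,\omega)$ is coisotropic when $TY$ contains its symplectic orthogonal $TY^\omega$. In that case $TY^\omega$ is tangent to a foliation, the null foliation, and $Y$ is {\bf integral} when the null leaves are the fibres $F_s$ of a smooth fibre bundle $\pi:Y\to S$. The spaces $H^1(F_s,\mathbb{R})$ then form a local system ${\bf H}$ on $S$. Throughout, $Y$ is integral, compact and without boundary. (Compactness is tacit in \cite{R} and explicit in \cite{Ge}.) The manifold $X$ need not be compact.

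When $S$ is a point, $Y$ is Lagrangian, and Weinstein's neighborhood theorem \cite{W} shows that its small deformations modulo Hamiltonian isotopy are parameterized by $H^1(Y,\mathbb{R})$. General coisotropic submanifolds have a neighborhood theorem too, due to Gotay \cite{G}, but their deformations can be obstructed \cite{OP}. Ruan \cite[Theorem 1]{R} showed that the Lagrangian picture survives in the integral class: the moduli space has a canonical local open embedding into $H^0(S,{\bf H})$, and the symplectic orbit of $Y$ corresponds to the kernel of a natural map $\tau:H^0(S,{\bf H})\to H^2(S,\mathbb{R})$.

Ruan defines the embedding through the moduli space of an isotropic fibre, which he describes using \cite{W}. He constructs deformations by gluing local symplectic flows, in an induction over a cover of $S$. Injectivity requires a second induction, for two-parameter families with prescribed boundary values. An argument suggested by Oh \cite[Appendix]{R} replaces the first induction by a family version of Gotay's theorem, and Geudens \cite{Ge} proves unobstructedness for any fixed null foliation by a Moser argument in Gotay's model. These two arguments concern the existence of deformations. The full theorem is quoted in \cite[Theorem 4.22]{SZ}, and we know of no earlier proof of injectivity other than Ruan's.

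In this note we prove the full theorem without either induction, without isotropic moduli and without a symplectic neighborhood theorem. The point is to work with all embeddings $g:Y\to X$ near the inclusion, coisotropic or not. We attach to $g$ a 1-form $A(g)$ on $Y$, in such a way that the integral coisotropic condition is linear in $A(g)$. By Moser's argument \cite{M}, one can move $g$ so as to add any small 1-form to $A(g)$, up to an exact form. This gives existence. It also turns an arbitrary short path of embeddings into one along which $A$ is affine up to exact forms, without moving the endpoints. This gives injectivity and the orbit. We use only tubular neighborhoods, elementary de Rham theory and the dependence of flows on parameters.

We first fix the terms. Spaces of maps and forms carry the $C^\infty$ topology, and $j:Y\to X$ is the inclusion. A form on $Y$ is basic if it is pulled back from $S$. As the fibres are connected, this means that the form and its differential have zero contraction with every vector tangent to a fibre. Let ${\cal E}$ be the space of embeddings $f:Y\to X$ for which $f^*\omega$ is basic. For any embedding, $\dim\ker f^*\omega\le{\rm codim}\,Y=\dim F_s$. Hence $f\in{\cal E}$ exactly when $f(Y)$ is coisotropic with null leaves $f(F_s)$. As in \cite{R}, deformations of $Y$ are the images of such embeddings, so the null fibration moves with the submanifold. We give the set ${\cal C}$ of these images the quotient topology. The map ${\cal E}\to{\cal C}$ is open, being the quotient by the group of diffeomorphisms of $Y$ that permute the fibres.

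Let ${\cal N}\subset{\cal C}$ be a small open neighborhood of $Y$. Two elements $Y_0,Y_1\in{\cal N}$ are {\bf symplectically equivalent} if there is a smooth family $\{\chi_t\}_{t\in[0,1]}$ of symplectic embeddings of a neighborhood of $Y_0$ into $X$, starting at the inclusion, with $\chi_t(Y_0)\in{\cal N}$ and $\chi_1(Y_0)=Y_1$. They are {\bf Hamiltonian equivalent} if $\{\chi_t\}$ can be taken to be a Hamiltonian isotopy of $X$. The local moduli space ${\cal M}_Y$ is the quotient of ${\cal N}$ by Hamiltonian equivalence. The example after the theorem shows why these notions have to be local.

We begin with the linear theory. Let ${\cal B}$ be the vector space of 1-forms on $Y$ whose differential is basic.

\begin{lm}
\label{linear}
Restriction to the fibres defines a linear surjection ${\cal B}\to H^0(S,{\bf H})$, $\beta\mapsto[\beta]$. If $[\beta]=0$, then $\beta-dh$ is basic for some function $h$, which can be chosen to depend smoothly on any parameters in $\beta$.
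\end{lm}
{\bf Proof:} Let $d\beta=\pi^*\gamma$. Over a ball in $S$ we have $\gamma=d\eta$. The form $\beta-\pi^*\eta$ is closed there and agrees with $\beta$ on the fibres, so $[\beta]$ is a locally constant section.

Given $b\in H^0(S,{\bf H})$, take a finite open cover $\{S_k\}$ of $S$ whose nonempty intersections are contractible, and pull back a subordinate partition of unity to functions $\rho_k$ on $Y$. Represent $b$ over $S_k$ by a closed 1-form $\theta_k$. On overlaps $\theta_k-\theta_l=dh_{kl}$, and $c_{klm}=h_{kl}-h_{km}+h_{lm}$ is constant. Put
\[
\beta=\sum_k\rho_k\theta_k+\sum_{k,l}\rho_l\,h_{kl}\,d\rho_k .
\]
Since $\sum\rho_k=1$ and $\sum d\rho_k=0$, over $S_m$ this equals
\[
\theta_m+d\Big(\sum_k\rho_k h_{km}\Big)+\sum_{k,l}c_{klm}\,\rho_l\,d\rho_k .
\]
The last sum is basic, so $\beta\in{\cal B}$ and $[\beta]=b$.

If $[\beta]=0$, let $h|_{F_s}$ be the primitive of $\beta|_{F_s}$ with mean zero for a fixed metric on $Y$. In a local trivialization, $h$ is obtained by integrating along paths from a base point of the fibre and subtracting the mean. So it is smooth, also in parameters. The form $\beta-dh$ vanishes on the fibres and has basic differential, hence is basic.
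\done

By the lemma, setting $\tau[\beta]=[\gamma]$ for $d\beta=\pi^*\gamma$ gives a well defined linear map $\tau:H^0(S,{\bf H})\to H^2(S,\mathbb{R})$. Its kernel consists of the classes of closed 1-forms on $Y$, because if $\gamma=d\eta$ then $\beta$ can be replaced by $\beta-\pi^*\eta$. Note also that $[\beta]$ is determined by finitely many periods of $\beta$, so $H^0(S,{\bf H})$ has finite dimension and $\beta\mapsto[\beta]$ is continuous.

Next we define $A$. Let $D\subset Y\times X$ be a tubular neighborhood of the graph of $j$. The closed form ${\rm pr}_X^*\omega-{\rm pr}_Y^*j^*\omega$ restricts to zero on this graph. Hence it has a primitive $\lambda$ on $D$ that also restricts to zero there. For a map $g:Y\to X$ with graph in $D$, put $A(g)=({\rm id},g)^*\lambda$. Then $A(j)=0$ and $dA(g)=g^*\omega-j^*\omega$. In particular, when $g$ is an embedding,
\begin{equation}
\label{criterion}
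g\in{\cal E}\quad\Longleftrightarrow\quad A(g)\in{\cal B}.
\end{equation}
The {\bf velocity} of a smooth path of maps $g_t:Y\to X$ is the 1-form $\beta_t=\omega(\dot g_t,dg_t(\cdot))$ on $Y$. If the graphs lie in $D$, Cartan's formula gives
\begin{equation}
\label{cartan}
\frac{d}{dt}A(g_t)=\beta_t+d\big(\lambda(0,\dot g_t)\big).
\end{equation}
We write $\equiv$ for equality of 1-forms modulo exact forms.

Fix also a tubular neighborhood $p:U\to Y$ in $X$, and a function $\kappa$ with compact support in $U$ that equals $1$ on an open set $U_0\supset Y$. For $g$ near $j$, the image $g(Y)$ lies in $U_0$ and $p\circ g$ is a diffeomorphism. For such $g$ we put $q_g=(p\circ g)^{-1}\circ p:U\to Y$, so that $q_g\circ g={\rm id}$.

\begin{lm}
\label{flux}
For $f\in{\cal E}$ near $j$, the class $i_Y(f(Y)):=[A(f)]\in H^0(S,{\bf H})$ depends only on the submanifold $f(Y)$. The germ of $i_Y$ at $Y$ is independent of all choices. For a smooth path $f_t$ in ${\cal E}$ near $j$, the velocity $\beta_t$ lies in ${\cal B}$ and
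\begin{equation}
\label{derivative}
\frac{d}{dt}\,i_Y(f_t(Y))=[\beta_t].
\end{equation}
\end{lm}
{\bf Proof:} Let $c$ be a loop in a fibre. By (\ref{cartan}), $\int_c(A(g_1)-A(g_0))$ is the symplectic area of the cylinder swept out by $g_t(c)$. Thus $\int_cA(f)$ is the area swept out along any short path from $j$ to $f$, which does not involve $\lambda$.

Suppose $f'\in{\cal E}$ is also near $j$ and $f'(Y)=f(Y)$. Then $f'=f\circ\varphi$, where $\varphi=q_f\circ f'$ is near the identity and permutes the fibres. Join the identity to $\varphi$ by maps $\varphi_t:Y\to Y$ along short geodesics, and write $f^*\omega=\pi^*\sigma$. The area swept out by $f(\varphi_t(c))$ is the integral of the closed form $\sigma$ over the cylinder $\pi(\varphi_t(c))$. This cylinder lies in a small ball in $S$ and its two ends are points, so the integral vanishes by Stokes' theorem. Hence $[A(f')]=[A(f)]$. The last assertion follows from (\ref{criterion}) and (\ref{cartan}).
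\done

Ruan's map also vanishes at $Y$ and satisfies (\ref{derivative}), so it agrees with $i_Y$ on every small family through $Y$. The next lemma is the main tool. It makes no use of the coisotropic condition.

\begin{lm}
\label{moser}
To each pair $(g,\beta)$ in an open neighborhood of $(j,0)$ in $C^\infty(Y,X)\times\Omega^1(Y)$ one can assign an embedding $g*\beta:Y\to X$ with graph in $D$ such that
\[
g*0=g,\qquad A(g*\beta)\equiv A(g)+\beta .
\]
The assignment is continuous and takes smooth families to smooth families.
\end{lm}
{\bf Proof:} The 1-form $a=\kappa\,q_g^*\beta$ on $X$ is supported in a fixed compact set and satisfies $g^*a=\beta$. For $(g,\beta)$ near $(j,0)$, the forms $\omega_t=\omega+t\,da$ are symplectic for $t\in[0,1]$. Define $W_t$ by $\imath(W_t)\omega_t=-a$, and let $\phi_t$ be its flow. Then $\frac{d}{dt}\phi_t^*\omega_t=\phi_t^*(da-da)=0$. So $\psi_t=\phi_t^{-1}$ satisfies $\psi_t^*\omega=\omega_t$, and differentiating $\psi_t\circ\phi_t={\rm id}$ gives $\dot\psi_t=-d\psi_t(W_t)$. The velocity of the path $\psi_t\circ g$ is therefore
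\[
-g^*\big(\imath(W_t)\psi_t^*\omega\big)=g^*a=\beta .
\]
Every step depends continuously on $(g,\beta)$ and smoothly on parameters, and $\psi_t={\rm id}$ when $\beta=0$. In particular the graphs of $\psi_t\circ g$ stay in $D$ for $(g,\beta)$ near $(j,0)$. Put $g*\beta=\psi_1\circ g$ and integrate (\ref{cartan}).
\done

From now on ${\cal N}$ is the image of an open neighborhood ${\cal V}$ of $j$ in ${\cal E}$, so small that Lemma \ref{flux} holds on ${\cal V}$ and that $q_f$ and $f*0$ are defined for all $f\in{\cal V}$. Every sufficiently small open neighborhood of $Y$ in ${\cal C}$ is of this form.

\begin{prop}
\label{open}
The map $i_Y:{\cal N}\to H^0(S,{\bf H})$ is continuous and open. There is a smooth family $\{Y^b\}$ in ${\cal N}$, for $b$ near $0$ in $H^0(S,{\bf H})$, with $Y^0=Y$ and $i_Y(Y^b)=b$.
\end{prop}
{\bf Proof:} Continuity follows from that of $A$. By Lemma \ref{linear}, choose a linear map $\ell:H^0(S,{\bf H})\to{\cal B}$ with $[\ell(b)]=b$. For $f\in{\cal V}$ and small $b$, put $f^b=f*\ell(b)$. Then $A(f^b)\equiv A(f)+\ell(b)$, so $f^b\in{\cal E}$ by (\ref{criterion}), and $[A(f^b)]=[A(f)]+b$. Since $f^b\to f$ as $b\to0$, the map $i_Y$ is open. Take $Y^b=j^b(Y)$.
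\done

By (\ref{derivative}), the velocity of the family $\{Y^{tb}\}$ has class $b$ for all small $t$. This is unobstructedness in the form of \cite[Proposition 1]{R}.

\begin{prop}
\label{straight}
There is an open neighborhood ${\cal V}'\subset{\cal V}$ of $j$ such that any $f_0,f_1\in{\cal V}'$ are joined by a smooth path $\{f_t\}_{t\in[0,1]}$ in ${\cal V}$ whose velocity satisfies $[\beta_t]=[A(f_1)]-[A(f_0)]$ for all $t$.
\end{prop}
{\bf Proof:} Using a metric on $X$, write $f_0=\exp v_0$ and $f_1=\exp v_1$ for small sections $v_0,v_1$ of $TX|_Y$, and let $g_t=\exp((1-t)v_0+tv_1)$. These embeddings need not be coisotropic. Correct them by setting
\begin{equation}
\label{correction}
f_t=g_t*\big((1-t)A(f_0)+tA(f_1)-A(g_t)\big).
\end{equation}
As $f_0,f_1\to j$, the maps $g_t$ tend to $j$ and the correcting forms tend to $0$, uniformly in $t$. So $f_t$ is defined, and is as close to $j$ as we wish, once ${\cal V}'$ is small. The correcting form vanishes at $t=0$ and $t=1$, so the endpoints are the given ones. By Lemma \ref{moser},
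\[
A(f_t)\equiv(1-t)A(f_0)+tA(f_1)\in{\cal B}.
\]
Hence $f_t\in{\cal E}$ by (\ref{criterion}), so $f_t\in{\cal V}$, and (\ref{derivative}) gives the class of the velocity.
\done

\begin{prop}
\label{extend}
Let $\{f_t\}_{t\in[0,1]}$ be a smooth path in ${\cal V}$ with velocity $\beta_t$, and let $\theta$ be a closed 1-form on $Y$ with $[\beta_t]=[\theta]$ for all $t$. Then $f_0(Y)$ and $f_1(Y)$ are symplectically equivalent. If $\theta=0$, they are Hamiltonian equivalent.
\end{prop}
{\bf Proof:} Lemma \ref{linear} gives a smooth family of functions $h_t$ such that $\theta+dh_t-\beta_t$ vanishes on the fibres. Define a compactly supported vector field $Z_t$ on $X$ by
\[
\imath(Z_t)\omega=\kappa\,q_{f_t}^*\theta+d\big(\kappa\,q_{f_t}^*h_t\big),
\]
and let $\chi_t$ be its flow. We have
\[
\omega\big(Z_t\circ f_t-\dot f_t,\,df_t(\cdot)\big)=\theta+dh_t-\beta_t .
\]
So $Z_t\circ f_t-\dot f_t$ is $\omega$-orthogonal to the null leaves of $f_t(Y)$, which means that it is tangent to $f_t(Y)$. Write it as $df_t(T_t)$, and let $\varphi_t$ be the flow of $T_t$ on $Y$. Then $\frac{d}{dt}(f_t\circ\varphi_t)=Z_t\circ f_t\circ\varphi_t$, so $\chi_t\circ f_0=f_t\circ\varphi_t$. Thus $\chi_t$ carries $f_0(Y)$ onto $f_t(Y)\subset U_0$. A neighborhood of $f_0(Y)$ therefore stays in $U_0$ for $t\in[0,1]$. As $\imath(Z_t)\omega$ is closed on $U_0$, the maps $\chi_t$ are symplectic on that neighborhood. If $\theta=0$, then $Z_t$ is Hamiltonian on all of $X$.
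\done

\begin{theorem}[Ruan]
\label{main}
The canonical map $i_Y$ descends to ${\cal M}_Y$, and restricts to an open embedding of a neighborhood of $[Y]$ into $H^0(S,{\bf H})$. Two points of this neighborhood are symplectically equivalent if and only if their images differ by an element of $\ker\tau$. In particular, $i_Y$ locally identifies the symplectic orbit of $Y$ with the kernel of $\tau:H^0(S,{\bf H})\to H^2(S,\mathbb{R})$.
\end{theorem}
{\bf Proof:} Let $\{\chi_t\}$ be a symplectic equivalence from $Y_0$ to $Y_1$. Given $u\in[0,1]$, choose $f\in{\cal V}$ with image $\chi_u(Y_0)$. For $t$ near $u$, the embedding $\chi_t\circ\chi_u^{-1}\circ f$ lies in ${\cal V}$ and has image $\chi_t(Y_0)$. Its velocity is closed, and is exact if $\{\chi_t\}$ is Hamiltonian. By (\ref{derivative}), $i_Y(Y_1)-i_Y(Y_0)$ lies in $\ker\tau$, and is zero in the Hamiltonian case. So $i_Y$ descends to ${\cal M}_Y$, where it is continuous and open by Proposition \ref{open}.

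Conversely, let $Y_0,Y_1$ be the images of $f_0,f_1\in{\cal V}'$, and suppose that $i_Y(Y_1)-i_Y(Y_0)\in\ker\tau$. Write this difference as $[\theta]$ with $\theta$ closed, taking $\theta=0$ if the difference is zero. By Propositions \ref{straight} and \ref{extend}, $Y_0$ and $Y_1$ are symplectically equivalent, and they are Hamiltonian equivalent if $i_Y(Y_0)=i_Y(Y_1)$.

It remains to see that the image of ${\cal V}'$ in ${\cal M}_Y$ is open. A Hamiltonian isotopy acts on ${\cal C}$ by homeomorphisms. If it keeps one submanifold in ${\cal N}$ for $t\in[0,1]$, then by compactness of $[0,1]$ it does the same for all nearby ones. Hence the projection ${\cal N}\to{\cal M}_Y$ is open, as is ${\cal V}\to{\cal N}$.
\done

{\bf Example:} Write $S^k(a)$ for the round sphere whose great circles bound flat discs of area $a$. Let $Y_{a,b}=S^1(a)\times S^3(b)\subset\mathbb{C}\times\mathbb{C}^2$ and $Y=Y_{1,1}$. The null leaves are products of the circle with Hopf circles, $S=S^2$, and the periods over these two circles identify $H^0(S,{\bf H})$ with $\mathbb{R}^2$. The area description in Lemma \ref{flux} gives $i_Y(Y_{a,b})=(a-1,b-1)$. The leaf space of $Y_{a,b}$ has symplectic area $b$, so $\tau$ is the second coordinate and the symplectic orbit is the line $b=1$. Every symplectic isotopy of all of $\mathbb{C}^3$ is Hamiltonian, so the orbit must be formed with maps defined only near $Y$, as in the appendix of \cite{R}. Some restriction such as staying in ${\cal N}$ is needed even for Lagrangians. Indeed, for $a\neq b$ near $1$, the tori $S^1(a)\times S^1(b)$ and $S^1(b)\times S^1(a)$ in $\mathbb{C}^2$ have different invariants, yet are related by a unitary isotopy.

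\bigskip
\noindent{\large\bf Appendix: Two-parameter families}

The theorem no longer depends on the extension result \cite[Proposition 2]{R}, but that result also follows from Lemma \ref{moser}.

\begin{prop}
For $r=0,1$, let $f_{r,t}$ be a smooth path in ${\cal E}$ with $f_{r,0}=j$ and velocity $\beta_{r,t}$. Suppose these velocities are extended to a smooth family $\beta_{r,t}\in{\cal B}$, $r\in[0,1]$. Then for small $t$ the two paths extend to a smooth family $f_{r,t}\in{\cal E}$, $r\in[0,1]$, with $f_{r,0}=j$, whose velocity in $t$ has class $[\beta_{r,t}]$.
\end{prop}
{\bf Proof:} Put $B_{r,t}=\int_0^t\beta_{r,u}\,du\in{\cal B}$. For $r=0,1$, the form $e_{r,t}=A(f_{r,t})-B_{r,t}$ is exact by (\ref{cartan}). Let $g_{r,t}$ be the exponential interpolation between $f_{0,t}$ and $f_{1,t}$ used in Proposition \ref{straight}, and for small $t$ set
\[
f_{r,t}=g_{r,t}*\big(B_{r,t}+(1-r)e_{0,t}+re_{1,t}-A(g_{r,t})\big).
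\]
The correcting form vanishes when $t=0$ and when $r=0,1$. Moreover $A(f_{r,t})\equiv B_{r,t}$, so (\ref{criterion}) and (\ref{derivative}) finish the proof.
\done

{\bf Remark:} The theorem, the space ${\cal B}$ and the statement of Lemma \ref{linear} are due to Ruan. The formula for $\beta$ in the proof of that lemma is a variant of the \v{C}ech--de Rham collating formula \cite[\S9]{BT}. Proposition \ref{extend} is the usual isotopy extension argument, found in \cite[Lemma 2 and Proposition 4]{R} and, for $\theta=0$, in \cite[Lemma 2.9]{P}. The map $i_Y$ is a flux, and for symplectic isotopies the idea of straightening a path of zero total flux goes back to Banyaga \cite{B}. Lemma \ref{moser} is Moser's argument with the primitive retained, and its closest predecessors in this setting are \cite[Proposition 5]{R} and \cite{Ge}. What this note adds is the use of that lemma on embeddings that are not coisotropic, through the linear criterion (\ref{criterion}) and the correction (\ref{correction}).

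\end{document}
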